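# The genus expansion of multi-matrix models by iterating one loop equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guionnet and Maurel-Segala on the second order asymptotics of convex multi-matrix models, including the interpretation of the coefficients in terms of maps. On products of traces the loop equation is linear, and in a suitable norm it is a contraction up to degree $N^{2/3}$. We iterate it $\sqrt N$ times and apply Cauchy's inequality in the variable $N^{-2}$. This gives all orders at once. The central limit theorem and the non-convex model with a cut-off follow as short corollaries.

## 1. Introduction

### The model

Fix nonempty words $q_1,\dots,q_n$ in noncommuting letters $X_1,\dots,X_m$. Write $|w|$ for the length of a word and $\Delta=\max_j|q_j|$. For $t\in\mathbb C^n$ put $V_t=\sum_jt_jq_j$ and $|t|=\max_j|t_j|$. (A constant term in the potential would only shift the free energy by a multiple of $N^2$.)

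Let $\mathcal H$ be the space of $m$-tuples $A=(A_1,\dots,A_m)$ of $N\times N$ Hermitian matrices, with Euclidean norm $|A|^2=\sum_i\operatorname{Tr}A_i^2$. Let $\|A\|$ be the largest operator norm of the $A_i$, and let $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The GUE law $\mu^N$ is the probability measure with density proportional to $e^{-N|A|^2/2}$. Set

$$Z_N(t)=\int e^{-N\operatorname{Tr}V_t}\,d\mu^N,\qquad U(A)=N\operatorname{Tr}V_t(A)+\tfrac N2|A|^2 .$$

We write $\mathbb E=\mathbb E_t$ for expectation under the probability density proportional to $e^{-U}$.

As in [10], $V_t$ is *$c$-convex* if $\operatorname{Tr}V_t(A)+\frac{1-c}2|A|^2$ is real and convex on $\mathcal H$ for every $N$. Decreasing $c$ weakens this condition, so we assume $0<c\le1$.

A *star of type* $X_{i_1}\cdots X_{i_\ell}$ is a vertex with $\ell$ numbered half-edges, coloured $i_1,\dots,i_\ell$ in cyclic order. A *map* on a list of labelled stars is a colour-preserving pairing of their half-edges that gives a connected graph. The cyclic orders determine its faces, and its genus $g$ is given by $\#\text{vertices}-\#\text{edges}+\#\text{faces}=2-2g$.

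For nonempty words $P_1,\dots,P_r$, let $\mathcal M^g_{\mathbf k}(P_1,\dots,P_r)$ count the maps of genus $g$ with one star for each $P_a$ and $k_j$ further stars of type $q_j$ for each $j$. Define the formal series

$$\mathcal M_t^g(P_1,\dots,P_r)=\sum_{\mathbf k\in\mathbb N^n}\ \prod_j\frac{(-t_j)^{k_j}}{k_j!}\ \mathcal M^g_{\mathbf k}(P_1,\dots,P_r).$$

Let $F^g(t)$ be the same series with $r=0$ and $\mathbf k\ne0$. We use the constants

$$B(c)=\log(162m)+\frac{m+3}c,\qquad \eta(R)=\frac1{n\Delta R^{\Delta}} .$$

### Results

All error terms below are uniform in $t$.

**Theorem A.** *Let $\eta=\eta(4B(c))$. Every series $F^g(t)$ converges absolutely for $|t|<\eta$. If $|t|<\eta$ and $V_t$ is $c$-convex, then for every $h\ge1$,*

$$\log Z_N(t)=\sum_{g<h}N^{2-2g}F^g(t)+O(N^{2-2h}).$$

*In particular, $\log Z_N(t)=N^2F^0(t)+F^1(t)+O(N^{-2})$.*

This contains the main result of [10], namely Theorem 1.1 together with Property 1.2. The next two statements contain Theorems 1.3 and 1.4 of [10].

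**Theorem B.** *Under the hypotheses of Theorem A, the series $\mathcal M_t^g(P_1,\dots,P_r)$ converge absolutely, and the joint cumulants satisfy*

$$\kappa_r(\operatorname{Tr}P_1,\dots,\operatorname{Tr}P_r)=\sum_{g<h}N^{2-r-2g}\mathcal M_t^g(P_1,\dots,P_r)+O(N^{2-r-2h}).$$

*Consequently $\mu_t(P)=\lim_N\mathbb E\operatorname{tr}P$ exists for every polynomial $P$, and the variables $\operatorname{Tr}P-N\mu_t(P)$ converge jointly in law to a centred Gaussian family $(\gamma_P)$. This family is linear in $P$, and $\mathbb E[\gamma_P\gamma_Q]=\mathcal M_t^0(P,Q)$ for nonempty words $P,Q$.*

**Theorem C.** *Let $L\ge B(1/2)+2$ and $|t|<\eta(4L)$. Assume only that $\operatorname{Tr}V_t$ is real. If all integrals are restricted to $\{\|A\|<L\}$, then the expansions and the central limit theorem of Theorems A and B still hold.*

### Earlier work and what is new

The formal genus expansion goes back to 't Hooft [11] and to [1, 2]. Ercolani and McLaughlin [7] proved it as an asymptotic expansion for one matrix. For several matrices, the proofs I know follow two routes.

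1. **Expansion around the large-$N$ limit.** Guionnet and Maurel-Segala obtained the first order in [9] and the second in [10]. Maurel-Segala [14] obtained all orders, with $\eta$ depending on the order; see also the book [8]. This route needs the limit law, concentration of traces, a rate of convergence, the limiting covariance, and the inverse of the linearised Schwinger–Dyson operator. Separate recursions and growth bounds for maps then identify the coefficients.

2. **Interpolation with free operators.** Parraud and Schnelli [15] obtained all orders with a radius independent of the order, either with a cut-off or under a hypothesis weaker than convexity. They iterate a master equation built from free semicircular interpolation, on growing families of auxiliary variables. For the interpretation by maps they invoke [14]. Jekel, Nikitopoulos and Parraud [12] treat smooth potentials by combining interpolation with Langevin dynamics and transport.

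The expansions themselves are therefore known. **What is new is the proof.** It needs none of the intermediate results listed in route 1, no free probability, and no induction on the genus. One elementary inequality, Lemma 2, gives the existence of all coefficients, the error bounds, and the convergence of the map series. Beyond standard calculus and probability, the only inputs are Wick's formula and the following classical result.

**Prékopa's theorem [16].** *If $\Phi(x,y)\ge0$ is log-concave on $\mathbb R^a\times\mathbb R^b$, then $y\mapsto\int\Phi(x,y)\,dx$ is log-concave.*

Several ideas are borrowed. Treating the loop equations as a linear system on products of traces comes from the lattice gauge theory work of Chatterjee [4] and Chatterjee–Jafarov [5]; see also [13]. Our weights play the role of the Catalan numbers in [4]. The expansion in [5] is built inductively, with a radius depending on the order. Cao, Nissim and Sheffield [3] obtain a contraction at finite $N$ by truncating the model, whereas we stop the iteration. Bounding the coefficients of a polynomial in $1/N$ by its supremum is in the spirit of [6]. Weighted $\ell^1$ norms, the use of convexity to bound $\|A\|$, and the convexity of the cut-off model all appear in [10].

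## 2. The loop equation is a contraction

Let $\mathcal A$ be the complex vector space whose basis consists of the formal ordered products $[w_1]\cdots[w_r]$ of nonempty words, including the empty product $1$. Multiply basis elements by concatenation. Put $[1]=1$ and extend $[\,\cdot\,]$ linearly to polynomials.

The *degree* of $[w_1]\cdots[w_r]$ is $\sum_a|w_a|$. For $f\in\mathcal A$, let $\varepsilon(f)$ be the coefficient of $1$. Substituting $\operatorname{tr}w(A)$ for $[w]$ turns $f$ into a function on $\mathcal H$, also written $f$.

Let $D_iv=\sum_{v=uX_iu'}u'u$ be the cyclic derivative. For $t\in\mathbb C^n$ and $z\in\mathbb C$, define a linear map $T=T_{t,z}$ on $\mathcal A$ as follows. Set $T1=0$. For $f=[X_iw]\phi$ with $\phi=[v_1]\cdots[v_r]$, set

$$Tf=\sum_{w=uX_iu'}[u][u']\phi\;+\;z\sum_{a=1}^r[wD_iv_a]\prod_{b\ne a}[v_b]\;-\;\sum_jt_j[wD_iq_j]\phi. \tag{1}$$

The first two sums lower the degree by $2$. The term containing $t_j$ changes it by $|q_j|-2$.

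**Lemma 1 (loop equation).** *If $V_t$ is $c$-convex and $z=N^{-2}$, then $\mathbb Ef=\varepsilon(f)+\mathbb E[Tf]$ for all $f\in\mathcal A$.*

*Proof.* The case $f=1$ is trivial, so let $f=[X_iw]\phi$. Take an orthonormal basis $(e_\alpha)$ of the Hermitian matrices. For all complex matrices $M,M'$,

$$\sum_\alpha\operatorname{Tr}(e_\alpha Me_\alpha M')=\operatorname{Tr}M\operatorname{Tr}M',\qquad \sum_\alpha\operatorname{Tr}(e_\alpha M)\operatorname{Tr}(e_\alpha M')=\operatorname{Tr}(MM').$$

Let $\partial_\alpha$ be the derivative with respect to $A_i$ in the direction $e_\alpha$. Then

$$\partial_\alpha w=\sum_{w=uX_iu'}ue_\alpha u',\qquad \partial_\alpha\operatorname{Tr}v=\operatorname{Tr}(e_\alpha D_iv),\qquad \partial_\alpha U=N\operatorname{Tr}\big(e_\alpha(A_i+D_iV_t)\big).$$

The product rule gives, for every $t\in\mathbb C^n$,

$$N^{-2}\sum_\alpha\partial_\alpha\Big(\operatorname{Tr}(e_\alpha w)\,\phi\,e^{-U}\Big)=(Tf-f)\,e^{-U}. \tag{2}$$

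If $V_t$ is $c$-convex, then $e^{-U}$ has Gaussian decay, so the left side integrates to zero. ∎

For $R\ge9$ put $\omega(\ell)=R^\ell/(\ell+1)^2$, so that $\omega(0)=1$. Let $\|\cdot\|_R$ be the weighted $\ell^1$ norm on $\mathcal A$ with

$$\big\|[w_1]\cdots[w_r]\big\|_R=\omega(|w_1|)\cdots\omega(|w_r|).$$

The factor $(\ell+1)^{-2}$ keeps the first sum in (1) bounded, although it may have $|w|$ terms.

**Lemma 2 (contraction).** *If $\deg f\le d$, $|z|d^3\le1$ and $|t|\le\eta(R)$, then $\|Tf\|_R\le\frac12\|f\|_R$.*

*Proof.* It suffices to treat a basis element $f=[X_iw]\phi$. Let $\ell=|w|+1$.

The first sum in (1) is empty unless $\ell\ge2$. For $a+b=\ell$ we have $(ab)^{-2}=\ell^{-2}(a^{-1}+b^{-1})^2\le2\ell^{-2}(a^{-2}+b^{-2})$. Hence

$$\sum_{w=uX_iu'}\big\|[u][u']\big\|_R\le R^{\ell-2}\sum_{\substack{a+b=\ell\\ a,b\ge1}}\frac1{a^2b^2}\le\frac{7R^{\ell-2}}{\ell^2}\le\frac{16}{R^2}\,\omega(\ell).$$

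If $|v|=p\ge1$, then $wD_iv$ is a sum of at most $p$ words of length $\ell+p-2$. Since $\ell+p-1\ge(\ell+1)/2$,

$$\big\|[wD_iv]\big\|_R\le\frac{4pR^p}{R^2}\,\omega(\ell)\le\frac{16p^3}{R^2}\,\omega(p)\,\omega(\ell).$$

Use the first of these two bounds for $v=q_j$ and the second for $v=v_a$. Since $\sum_a|v_a|^3\le d^3$,

$$\frac{\|Tf\|_R}{\|f\|_R}\le\frac{16+16|z|d^3+4n|t|\Delta R^\Delta}{R^2}\le\frac{36}{R^2}\le\frac12 .\qquad ∎$$

## 3. A bound on the operator norm

This is the only probabilistic estimate we need. Theorems A and B use only the case $L=\infty$.

**Lemma 3.** *Let $0<L\le\infty$ and $\Omega=\{\|A\|<L\}$. Suppose that $\sum_j|t_j|\le1$ and that $U-\frac{cN}2|A|^2$ is real and convex on $\Omega$. Put $B=B(c)$. Under the probability density proportional to $1_\Omega e^{-U}$,*

$$\mathbb Ee^{N(\|A\|-B)}\le1,\qquad\text{and}\qquad \mathbb E\|A\|^d\le B^d\quad\text{for }0\le d\le N.$$

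*Proof.* We bound the mean $\bar A=\mathbb EA$ and the fluctuation $A-\bar A$ separately.

*The mean.* The quantity $\lambda^{mN^2}\int_\Omega e^{-U(\lambda A)}dA=\int_{\lambda\Omega}e^{-U}$ is nondecreasing in $\lambda>0$. Differentiating at $\lambda=1$ gives $\mathbb E\langle\nabla U,A\rangle\le mN^2$. Only the linear terms of $V_t$ contribute to $\nabla U(0)$, so $|\nabla U(0)|\le N^{3/2}$. By convexity,

$$\langle\nabla U(A),A\rangle\ge cN|A|^2-N^{3/2}|A|\qquad\text{on }\Omega .$$

Thus $y=(\mathbb E|A|^2/N)^{1/2}$ satisfies $cy^2-y\le m$, which implies $y\le(m+1)/c$. Invariance under unitary conjugation gives $\bar A_i=(\mathbb E\operatorname{tr}A_i)I$. Therefore $\|\bar A\|\le y\le(m+1)/c$.

*The fluctuation.* Put $\rho=cN$. For $Y\in\mathcal H$,

$$-U(A)+\langle A,Y\rangle-\frac{|Y|^2}{2\rho}=-\Big(U(A)-\frac\rho2|A|^2\Big)-\frac{|Y-\rho A|^2}{2\rho}$$

is jointly concave on $\Omega\times\mathcal H$. By Prékopa's theorem, $\log\mathbb Ee^{\langle A,Y\rangle}-|Y|^2/(2\rho)$ is concave in $Y$. It lies below its tangent at $0$, so

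$$\mathbb Ee^{\langle A-\bar A,Y\rangle}\le e^{|Y|^2/(2cN)}. \tag{3}$$

By volume comparison, the unit sphere of $\mathbb C^N$ has a $\frac14$-net with at most $9^{2N}$ points. Every Hermitian matrix $H$ satisfies $\|H\|\le2\max_x|x^*Hx|$, where $x$ runs over the net. Apply (3) to each $Y$ that has one component $\pm2Nxx^*$ and all others zero. Summing gives

$$\mathbb Ee^{N\|A-\bar A\|}\le2m\cdot81^Ne^{2N/c}.$$

Together with the bound on $\bar A$, this proves the first claim. For the second, use $(\|A\|/B)^d\le e^{(d/B)(\|A\|-B)}$ and Jensen's inequality, noting that $d/B\le N$. ∎

## 4. Proof of Theorem A

Let $B=B(c)$, $R=4B$ and $\eta=\eta(R)$. A basis element of degree $d$ is bounded pointwise by $\|A\|^d$. Its norm is at least $(R/4)^d=B^d$, because $(\ell+1)^2\le4^\ell$. So for $|t|<\eta$ with $V_t$ $c$-convex, Lemma 3 gives

$$|\mathbb Ef|\le\|f\|_R\qquad\text{whenever }\deg f\le N. \tag{4}$$

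**Step 1: expansion of moments.** Fix $f\in\mathcal A$ of degree at most $p$, where $p\ge1$. Then $T^kf$ has degree at most $d_k=p+\Delta k$. Its constant term is a polynomial in $t$ and $z$ that does not depend on $N$:

$$\varepsilon(T_{t,z}^kf)=\sum_ga_{k,g}(t)\,z^g .$$

For $|t|\le\eta$ and complex $|z|\le d_k^{-3}$, Lemma 2 gives $|\varepsilon(T^kf)|\le\|T^kf\|_R\le2^{-k}\|f\|_R$. By Cauchy's inequality in $z$,

$$|a_{k,g}(t)|\le2^{-k}d_k^{3g}\,\|f\|_R. \tag{5}$$

Hence, for every $g$, the series

$$\tau_g(f;t)=\sum_{k\ge0}a_{k,g}(t)$$

converges uniformly and is holomorphic on the whole polydisc $|t|<\eta$.

Now suppose $V_t$ is $c$-convex. Take $z=N^{-2}$ and $K=\lfloor\sqrt N\rfloor$. For large $N$ we have $d_K^3\le N^2/2$, and in particular $d_K\le N$. Applying Lemma 1 $K$ times gives

$$\mathbb Ef=\sum_{k<K}\sum_ga_{k,g}(t)N^{-2g}+\mathbb E[T^Kf]. \tag{6}$$

By (4) and Lemma 2, the last term has modulus at most $2^{-K}\|f\|_R$. In the double sum, remove the terms with $g\ge h$, and add those with $g<h$ and $k\ge K$. By (5),

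$$\Big|\mathbb Ef-\sum_{g<h}\frac{\tau_g(f;t)}{N^{2g}}\Big|\le\|f\|_R\Big(2^{-K}+\frac2{N^{2h}}\sum_{k<K}2^{-k}d_k^{3h}+h\sum_{k\ge K}2^{-k}d_k^{3h}\Big).$$

The first and third terms decay faster than any power of $N$. Thus, uniformly in $t$,

$$\mathbb E_tf=\sum_{g<h}N^{-2g}\tau_g(f;t)+O(N^{-2h}). \tag{7}$$

**Step 2: the free energy.** Since $c\le1$, the potential $V_{st}$ is $c$-convex for $0\le s\le1$. Differentiating $\log Z_N(st)$ in $s$ and using $Z_N(0)=1$, we get

$$\log Z_N(t)=-N^2\sum_jt_j\int_0^1\mathbb E_{st}[\operatorname{tr}q_j]\,ds. \tag{8}$$

Inserting (7) gives

$$\log Z_N(t)=\sum_{g<h}N^{2-2g}G_g(t)+O(N^{2-2h}),\qquad G_g(t)=-\sum_jt_j\int_0^1\tau_g([q_j];st)\,ds .$$

Each $G_g$ is holomorphic for $|t|<\eta$. This already proves Theorem 1.1 of [10].

**Step 3: the coefficients count maps.** Fix $N$. Expand $e^{-N\operatorname{Tr}V_t}$ in powers of $t$ and integrate term by term against $\mu^N$. This defines formal versions $\hat Z$ of $Z_N(t)$ and $\hat{\mathbb E}f$ of $\mathbb E_tf$ in $\mathbb C[[t]]$. The division by $\hat Z$ is legitimate because its constant term is $1$.

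Each Taylor coefficient in $t$ of (2) is an identity between polynomials times a Gaussian density. Integrating these identities shows that Lemma 1, and hence (6) for every $K$, holds for $\hat{\mathbb E}$.

A term of $T^kf$ that has order $\nu$ in $t$ has degree at most $p-2k+\Delta\nu$. Degrees are nonnegative, so $\nu\ge(2k-p)/\Delta$. Thus any given monomial in $t$ occurs in only finitely many $a_{k,g}$, and is absent from $\hat{\mathbb E}[T^Kf]$ for large $K$. Let $K\to\infty$ in (6), and then use (8), which also holds formally. Identifying holomorphic functions with their Taylor series, we obtain

$$\hat{\mathbb E}f=\sum_gN^{-2g}\tau_g(f;t),\qquad \log\hat Z=\sum_gN^{2-2g}G_g(t)\qquad\text{in }\mathbb C[[t]]. \tag{9}$$

We compare this with the classical Gaussian computation [1, 2, 11]. The covariance under $\mu^N$ is

$$\int(A_i)_{ab}(A_j)_{a'b'}\,d\mu^N=N^{-1}\delta_{ij}\delta_{ab'}\delta_{ba'}.$$

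Expand each trace in matrix entries. By Wick's formula, $\int\prod_a(N\operatorname{Tr}w_a)\,d\mu^N$ is a sum over the colour-preserving pairings of the half-edges of stars of types $w_a$. A pairing forces the matrix indices to be constant around each face, so it contributes $N^{\#\text{vertices}-\#\text{edges}+\#\text{faces}}$. This weight is multiplicative over connected components. Taking the logarithm of the exponential generating series therefore keeps exactly the connected pairings:

$$\log\hat Z=\sum_gN^{2-2g}F^g(t)\qquad\text{in }\mathbb C[[t]]. \tag{10}$$

In both (9) and (10), the coefficient of a monomial in $t$ in $N^{-2}\log\hat Z$ is expressed as a polynomial in $N^{-2}$. The two polynomials agree for every $N$, so they are equal. Hence $F^g$ is the Taylor series of $G_g$. Since $G_g$ is holomorphic on the polydisc $|t|<\eta$, this series converges absolutely to $G_g$ there. ∎

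**Example.** For $m=1$ and $V_t=tX^4$, formula (1) gives

$$T[X^4]=2[X^2]+[X][X]-4t[X^6],\qquad T[X^2]=1-4t[X^4],\qquad T([X][X])=z-4t[X^3][X].$$

Continuing the iteration gives $\sum_gz^g\tau_g([X^4];t)=2+z-(36+60z)t+\cdots$. We recover the familiar values $F^0=-2t+18t^2+\cdots$ and $F^1=-t+30t^2+\cdots$.

## 5. Proof of Theorem B

The cumulant $\kappa_r(\operatorname{tr}P_1,\dots,\operatorname{tr}P_r)$ is a fixed polynomial in the moments $\mathbb Ef_J$, where $f_J=\prod_{a\in J}[P_a]$ and $J\subset\{1,\dots,r\}$. Substitute the formal series $\sum_gz^g\tau_g(f_J;t)$ into this polynomial, and call the result $\sum_lz^lb_l(t)$. Each $b_l$ is bounded and holomorphic on $|t|<\eta$.

By (7), the cumulant has the asymptotic expansion $\sum_lN^{-2l}b_l(t)$ to all orders. By (9), the same sum, read in $\mathbb C[[t]]$, is the cumulant formed with $\hat{\mathbb E}$.

To compute this formal cumulant, apply (10) to the potential $V_t-\sum_as_aP_a$ and take the coefficient of $s_1\cdots s_r$. On the left we get the formal cumulant of the variables $N\operatorname{Tr}P_a=N^2\operatorname{tr}P_a$. Hence

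$$N^{2r}\sum_lN^{-2l}b_l(t)=\sum_gN^{2-2g}\mathcal M_t^g(P_1,\dots,P_r)\qquad\text{in }\mathbb C[[t]].$$

Comparing coefficients as in Step 3 shows that $b_l=0$ for $l<r-1$, and that $b_{r-1+g}$ has Taylor series $\mathcal M_t^g(P_1,\dots,P_r)$. This proves the absolute convergence. Multiplying the asymptotic expansion by $N^r$ gives the stated formula.

By multilinearity, the variables $\operatorname{Tr}P-N\mu_t(P)$ have means $O(1/N)$, convergent second cumulants, and higher cumulants tending to zero. For self-adjoint $P$ they are real, so the method of moments gives the joint Gaussian limit. Every polynomial has the form $P'+iP''$ with $P',P''$ self-adjoint, which gives the general case. ∎

## 6. Proof of Theorem C

Put $R=4L$ and $\Omega=\{\|A\|<L\}$, and let $\mathbb E$ and $\mathbb P$ refer to the cut-off model. On $\Omega$ we have $|f|\le\|f\|_R$ for every $f\in\mathcal A$, so (4) holds.

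For $A\in\Omega$, the second derivative of $\operatorname{Tr}q_j$ in a direction $H$ is a sum of at most $\Delta^2$ terms of the form $\operatorname{Tr}(u(A)H_iv(A)H_{i'})$. Each has modulus at most $L^\Delta|H|^2$. So the Hessian of $\operatorname{Tr}V_t$ has norm at most

$$n\,\eta(R)\,\Delta^2L^\Delta=\Delta4^{-\Delta}\le\tfrac12 .$$

Lemma 3 therefore applies with $c=\frac12$. By Markov's inequality, the event $S=\{\|A\|\ge L-1\}$ has $\mathbb P(S)\le e^{-N}$.

We now check that Lemma 1 survives with an exponentially small error. Let $z=N^{-2}$, and let $f=[X_iw]\phi$ be a basis element with $(\deg f)^3\le N^2$. Multiply (2) by the compactly supported $1$-Lipschitz function $\chi=\min\{1,(L-\|A\|)_+\}$ and integrate by parts:

$$\mathbb E[\chi\,(Tf-f)]=-N^{-2}\,\mathbb E\Big[\phi\sum_\alpha\operatorname{Tr}(e_\alpha w)\,\partial_\alpha\chi\Big].$$

The gradient of $\chi$ vanishes off $S$, and $\sum_\alpha|\operatorname{Tr}(e_\alpha w)|^2\le NL^{2|w|}$ on $\Omega$. By Cauchy–Schwarz, the right side has modulus at most $\|f\|_R\,\mathbb P(S)$. Also $|(1-\chi)(Tf-f)|\le2\|f\|_R1_S$ on $\Omega$, by Lemma 2. By linearity,

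$$\big|\mathbb Ef-\varepsilon(f)-\mathbb E[Tf]\big|\le3e^{-N}\|f\|_R\qquad\text{for all }f\in\mathcal A\text{ with }(\deg f)^3\le N^2 .$$

Thus (6) holds with an extra error of at most $3e^{-N}\sum_k2^{-k}\|f\|_R=6e^{-N}\|f\|_R$. So (7) holds, with the same $\tau_g$.

Formula (8) gains the term $\log\mu^N(\Omega)$. This is $O(e^{-N})$, by Lemma 3 applied to $\mu^N$ itself with $c=\frac12$. Step 3 and Section 5 then apply without change. ∎
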